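# A short proof of energy decay for damped waves in exterior domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aloui, Ibrahim and Khenissi proved decay of the local and total energies for the damped wave equation in an exterior domain, assuming geometric control and constant damping near infinity. We give a short proof of both theorems, entirely in the time variable. Its one non-elementary ingredient is the Bardos–Lebeau–Rauch theorem on a bounded domain. The proof is the same in all dimensions, allows integrable data, and gives the total energy rate $t^{-1-N/2}$ for every $N\ge2$.

## 1. Introduction

Let $N\ge2$ and $\Omega=\mathbb R^N\setminus\mathcal O$, where $\mathcal O\subset B_{r_0}$ is a smooth compact obstacle. Consider real solutions of

$$
u_{tt}+a(x)u_t-\Delta u=0,\qquad u|_{\partial\Omega}=0,\qquad (u,u_t)|_{t=0}=U_0=(u_0,u_1). \tag{1}
$$

The hypotheses are those of [AIK]. The damping $a\ge0$ is smooth on $\overline\Omega$, equals $1$ for $|x|>r_0$, and satisfies the geometric control condition:

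> **(GCC)** There is $T_0>0$ such that every generalized geodesic of length $T_0$ meets $\{a>0\}$.

Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\Omega)$. Put $U=(u,u_t)$ and $E(t)=\frac12(\|\nabla u(t)\|^2+\|u_t(t)\|^2)$, and let $E_r(t)$ be the energy in $\Omega\cap B_r$. We use the spaces $X=H^1_0(\Omega)\times L^2(\Omega)$ and $Y=X\cap(L^1\times L^1)$, with norms

$$
\|(f,g)\|_X^2=\|f\|^2+\|\nabla f\|^2+\|g\|^2,\qquad
\|(f,g)\|_Y=\|(f,g)\|_X+\|f\|_{L^1}+\|g\|_{L^1}.
$$

**Theorem.** *There is $C=C(\Omega,a)$ such that, for all $U_0\in Y$, $t\ge0$ and $x_0\in\mathbb R^N$,*

$$
\|u(t)\|^2\le C(1+t)^{-N/2}\|U_0\|_Y^2, \tag{2}
$$

$$
E(t)\le C(1+t)^{-1-N/2}\|U_0\|_Y^2, \tag{3}
$$

$$
\int_\Omega e^{-|x-x_0|}\big(u^2+|\nabla u|^2+u_t^2\big)(t,x)\,dx\le C(1+t)^{-N}\|U_0\|_Y^2. \tag{4}
$$

**Corollary** (Theorems 1 and 2 of [AIK]). *For each $r>0$ there is $C_r$ such that, for finite-energy Dirichlet data supported in $B_r$,*

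$$
E_r(t)\le C_r(1+t)^{-N}E_r(0),\qquad \|u(t)\|^2\le C_r(1+t)^{-N/2}E_r(0),
$$

$$
E(t)\le C_r(1+t)^{-\theta}E_r(0),\qquad \theta=\min\{1+N/2,\ 3N/4\}.
$$

Indeed, by the Poincaré and Cauchy–Schwarz inequalities, such data belong to $Y$ and satisfy $\|U_0\|_Y^2\le C_rE_r(0)$. The Corollary then follows from (2), (3), and (4) with $x_0=0$.

### Previous results

For $a\equiv1$, the whole-space estimates are due to Matsumura [Ma], and the local energy rate $t^{-N}$ in exterior domains to Dan and Shibata [DS]. Constant damping commutes with the Laplacian, so it can also be treated by the spectral theorem [RTY].

For damping that may vanish, Nakao [Nak] proved $\|u(t)\|=O(1)$ and $E(t)=O(t^{-1})$ under a multiplier condition. Daoulatli [Da] proved these bounds under (GCC), using bounded-domain observability together with a further defect-measure and unique continuation argument. For weighted data he obtained $\|u(t)\|^2=O(t^{-1})$ and $E(t)=O(t^{-2})$, which covers the case $N=2$ of the Corollary.

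The only earlier proof of the full Corollary that I know is that of [AIK]. It uses:

- Vainberg's low-frequency resolvent expansions, separately in odd and even dimensions;
- Shibata's lemmas on Besov regularity and Fourier inversion;
- the exterior resolvent estimate of [AK], at intermediate frequencies;
- propagation of defect measures, at high frequencies;
- whole-space estimates of Kawashima, Nakao and Ono, to pass from local to total decay.

Later, Nishiyama [Ni] obtained diffusion asymptotics for strictly positive abstract damping, and on $\mathbb R^N$ under geometric control. Joly and Royer [JR] treated asymptotically periodic media. Both works rely on resolvent analysis. The recent preprint [AKR], whose full text was not available to me, concerns systems of damped wave equations.

### What is new

The contribution is the proof, which replaces the five ingredients above by the classical bounded-domain stabilization theorem and four short steps:

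1. A cutoff with an elliptic correction gives $\|u(t)\|=O(1)$ and $E(t)=O(t^{-1})$, with no further compactness argument.
2. After one integration in time, the variable part of the damping becomes a source bounded in $L^1$. Gronwall's inequality then controls the low frequencies.
3. These bounds give a recursion between times $t/2$ and $t$, which yields total decay.
4. A symmetry of the equation doubles the exponent and yields local decay.

Thus local decay is deduced from total decay, the reverse of the order in [AIK]. As by-products, compact support is unnecessary and the local estimate is uniform in $x_0$. Also, for $N=3$ the total energy exponent $9/4$ of [AIK] improves to $5/2$.

Several of the devices are classical. Integration in time goes back to Morawetz [Mo] and was used for damped waves by Ikehata and Matsuyama [IM]. Splitting the spectrum at level $k/t$ is Schonbek's method [S], used with spectral projections by Borchers and Miyakawa [BM]. Step 4 adapts Nash's $L^1\to L^2\to L^\infty$ duality argument [Nas], using the familiar symmetry of a damped wave generator with respect to an indefinite form.

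## 2. Standard facts

Constants $C$ depend only on $\Omega$ and $a$.

**Well-posedness.** The operator $A(f,g)=(g,\Delta f-ag)$, with domain $(H^2\cap H_0^1)\times H_0^1$, is a bounded perturbation of a skew-adjoint operator on $X$. It generates a strongly continuous semigroup $S(t)$, and $U(t)=S(t)U_0$. For every $U_0\in X$ we have $\int_0^tU\,ds\in\operatorname{Dom}A$ and $U(t)-U_0=A\int_0^tU\,ds$. We also have the energy identity

$$
E(t)+\int_0^t\|\sqrt a\,u_t\|^2\,ds=E(0). \tag{5}
$$

**Spectral projections.** Let $L=-\Delta$ be the Dirichlet Laplacian on $\Omega$, and put $P_\rho=\mathbf 1_{[0,\rho]}(L)$ for $\rho>0$. By the maximum principle, the kernel of $e^{-tL}$ lies between $0$ and $(4\pi t)^{-N/2}e^{-|x-y|^2/4t}$. The spectral theorem and Young's inequality therefore give

$$
\|P_\rho f\|\le e\,\|e^{-L/\rho}f\|\le C\rho^{N/4}\|f\|_{L^1}\qquad(f\in L^1\cap L^2). \tag{6}
$$

The spectral theorem also gives

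$$
\|f\|^2\le\|P_\rho f\|^2+\rho^{-1}\|\nabla f\|^2\qquad(f\in H_0^1). \tag{7}
$$

**Stabilization on a bounded domain** (Bardos–Lebeau–Rauch [BLR]; see also [Le]). *Let $D$ be a smooth bounded open set and let $0\le a\in C^\infty(\overline D)$. Suppose that every generalized geodesic of $\overline D$ of some fixed length meets $\{x\in\overline D:a(x)>0\}$. Then the Dirichlet damped wave semigroup $S_D(t)$ on $X_D=H_0^1(D)\times L^2(D)$ satisfies, for some $\gamma>0$,*

$$
\|S_D(t)\|_{X_D\to X_D}\le Ce^{-\gamma t}. \tag{8}
$$

If infinite-order contact with the boundary makes generalized geodesics non-unique, the condition is imposed on all of them. In that case (8) follows from the observability theorem of [BDL] and the equivalence of observability and stabilization [H].

We apply this to $D=\Omega\cap B_{r_0+2}$, component by component if necessary. A generalized geodesic of $\overline D$ of length $T_0$ either enters $\{|x|>r_0\}$, where $a=1$, or stays in $\overline B_{r_0}$. In the second case it is a generalized geodesic of $\overline\Omega$, and it meets $\{a>0\}$ by (GCC). So (8) holds. This is our only use of (GCC).

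## 3. Proof of the Theorem

### Step 1. Boundedness

**Lemma 1.** *There is $C_0$ such that, for all $U_0\in X$ and $t\ge0$,*

$$
\|U(t)\|_X^2+tE(t)\le C_0\|U_0\|_X^2 .
$$

*Proof.* By density and scaling, assume that $U_0\in\operatorname{Dom}A$ and $\|U_0\|_X=1$. Choose $\chi\in C_c^\infty(B_{r_0+2})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{r_0+1}$. Then $a=1$ on the supports of $1-\chi$ and $\nabla\chi$. Hence, for $f\in L^2(\Omega)$, the distribution

$$
\Delta(\chi f)-\chi\Delta f=2\operatorname{div}(f\nabla\chi)-f\Delta\chi
$$

has norm at most $C\|\sqrt a f\|$ in $H^{-1}(D)$. Let $Kf\in H_0^1(D)$ solve the Dirichlet problem $\Delta Kf=\Delta(\chi f)-\chi\Delta f$ in $D$. Then $K$ is linear and

$$
\|Kf\|_{H^1(D)}\le C\|\sqrt a f\|.
$$

Put $z_1=\chi u-Ku$ and $z_2=\chi u_t$. Both take values in $H_0^1(D)$, and $\Delta z_1=\chi\Delta u$. Thus

$$
\partial_tz_1=z_2-Ku_t,\qquad \partial_tz_2=\Delta z_1-az_2 .
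$$

This is the damped wave system on $D$ with source $(-Ku_t,0)$. Duhamel's formula and (8) give

$$
\|\chi u_t(t)\|\le Ce^{-\gamma t}+C\int_0^te^{-\gamma(t-s)}\|\sqrt a\,u_t(s)\|\,ds .
$$

By (5) and Young's convolution inequality, the right side has norm at most $C$ in $L^2(0,\infty)$. Since $\|(1-\chi)u_t\|\le\|\sqrt a\,u_t\|$, it follows that

$$
\int_0^\infty\|u_t\|^2\,dt\le C. \tag{9}
$$

Multiplying (1) by $u$ gives

$$
\frac d{dt}\Big(\tfrac12\|\sqrt a\,u\|^2+\langle u,u_t\rangle\Big)+\|\nabla u\|^2=\|u_t\|^2 .
$$

Integrate, using (9) and $\|u_t(t)\|\le1$:

$$
\tfrac12\|\sqrt a\,u(t)\|^2+\int_0^t\|\nabla u\|^2\,ds\le C+\|u(t)\|. \tag{10}
$$

Poincaré's inequality for $\chi u\in H_0^1(D)$ gives

$$
\|u\|\le C\|\nabla(\chi u)\|+\|(1-\chi)u\|\le C\big(\|\nabla u\|+\|\sqrt a\,u\|\big).
$$

Since $\|\nabla u\|\le1$, this and (10) imply $\|u(t)\|^2\le C+C\|u(t)\|$. Hence $\|u(t)\|\le C$. Finally, $E$ is nonincreasing, so (9) and (10) give $tE(t)\le\int_0^tE\,ds\le C$. ∎

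### Step 2. Low frequencies

In Steps 2 and 3 we normalize $\|U_0\|_Y=1$.

**Lemma 2.** *For all $\rho>0$ and $t\ge0$, we have $\|P_\rho u(t)\|\le C\rho^{N/4}e^{\rho t}$.*

*Proof.* Integrating (1) in time gives

$$
u_t+u=h(t)-L\int_0^tu\,ds,\qquad h(t)=u_1+au_0+(1-a)u(t).
$$

Since $1-a\in L^2(\Omega)$, Lemma 1 and Cauchy–Schwarz give $\|h(t)\|_{L^1}\le C$.

Put $y=P_\rho u$. Apply $P_\rho$ to the equation, and use (6) and $\|LP_\rho\|_{L^2\to L^2}\le\rho$. For a suitable $C$ we obtain

$$
\|y'(t)+y(t)\|\le m(t):=C\rho^{N/4}+\rho\int_0^t\|y(s)\|\,ds,\qquad \|y(0)\|\le m(0).
$$

The function $m$ is nondecreasing, so

$$
\|y(t)\|\le e^{-t}m(0)+\int_0^te^{-(t-s)}m(s)\,ds\le m(t).
$$

Hence $m'=\rho\|y\|\le\rho m$, and $\|y(t)\|\le m(t)\le m(0)e^{\rho t}$. ∎

### Step 3. Total decay

Put $F(t)=\|U(t)\|_X^2=\|u(t)\|^2+2E(t)$. Lemma 1, started at time $t/2$, gives

$$
E(t)\le\frac{2C_0}{t}F(t/2). \tag{11}
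$$

For $0<\rho\le1$, combine (7), Lemma 2 and (11):

$$
F(t)\le\|P_\rho u(t)\|^2+\frac4\rho E(t)\le C\rho^{N/2}e^{2\rho t}+\frac{8C_0}{\rho t}F(t/2).
$$

Fix $k=2^{4+N/2}C_0$. For $t\ge k$, choose $\rho=k/t$. Then $G(t)=t^{N/2}F(t)$ satisfies

$$
G(t)\le C_1+\tfrac12G(t/2)
$$

with a constant $C_1=C_1(\Omega,a)$. After enlarging $C_1$, this also holds for $0\le t\le k$, because $F\le C_0$. The function $G$ is continuous, so taking the supremum over any interval $[0,T]$ gives $G\le2C_1$. Together with $F\le C_0$, this proves

$$
\|S(t)V\|_X\le C(1+t)^{-N/4}\|V\|_Y\qquad\text{for every }V\in Y. \tag{12}
$$

This contains (2). Inserting it in (11) gives (3) for $t\ge1$. For $t\le1$, (3) follows from (5).

### Step 4. Local decay

For $W=(f,g)$ and $V=(\varphi,\psi)$ in $X$, define the bounded symmetric bilinear form

$$
Q(W,V)=\int_\Omega\Big(\nabla f\cdot\nabla\varphi+(1+a)f\varphi-(g-f)(\psi-\varphi)\Big)dx .
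$$

For $W,V\in\operatorname{Dom}A$, integration by parts gives

$$
Q(AW,V)=\int_\Omega\Big(\nabla g\cdot\nabla\varphi+\nabla f\cdot\nabla\psi-\nabla f\cdot\nabla\varphi+(1+a)g\psi\Big)dx .
$$

The right side is symmetric in $W$ and $V$, so $Q(AW,V)=Q(W,AV)$. Therefore $Q(S(s)W,S(t-s)V)$ is independent of $s\in[0,t]$. By density this remains true for all $W,V\in X$. Comparing $s=t$ with $s=t/2$ and using (12) twice, we obtain, for $U_0,V\in Y$,

$$
Q(U(t),V)=Q\big(S(t/2)U_0,\,S(t/2)V\big)\le C(1+t)^{-N/2}\|U_0\|_Y\|V\|_Y . \tag{13}
$$

Now fix $t$ and $x_0$. Write $(f,g)=U(t)$ and $w(x)=e^{-|x-x_0|}$, and set

$$
V=\big(wf,\ w(2f-g)\big),\qquad J^2=\int_\Omega w\big(|\nabla f|^2+f^2+(g-f)^2\big)\,dx .
$$

The weight is Lipschitz, with $|\nabla w|\le w\le1$ and $\int_\Omega w\le C$. Hence $V\in X$ and $\|V\|_X\le CJ$. By Cauchy–Schwarz, both components of $V$ also have $L^1$ norm at most $CJ$. Thus $\|V\|_Y\le CJ$.

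On the other hand, $|f\,\nabla w\cdot\nabla f|\le\frac12w(f^2+|\nabla f|^2)$, so

$$
Q(U(t),V)=J^2+\int_\Omega\big(awf^2+f\,\nabla w\cdot\nabla f\big)\,dx\ge\tfrac12J^2 .
$$

Now (13) gives $J\le C(1+t)^{-N/2}\|U_0\|_Y$. Since $g^2\le2f^2+2(g-f)^2$, the left side of (4) is at most $3J^2$. This proves (4) and completes the proof of the Theorem. ∎

## 4. Two remarks

**More general damping.** The hypothesis $a=1$ for $|x|>r_0$ can be weakened to the conditions that $a$ is bounded, $\inf_{|x|>r_0}a>0$, and $a-1\in L^2(\Omega)$. Only the constants in the proof change.

**Dependence of the constants.** In [AIK] the local decay constant is written $c(r_0,r_1,\|a\|_{L^\infty})$. This must be read as allowing dependence on the damping itself, as ours does. To see why, take an obstacle with a periodic reflected ray. Choose a smooth $0\le b\le1$ that vanishes near this ray and equals $1$ outside $B_{r_0}$. The dampings $\varepsilon+(1-\varepsilon)b$, for $0<\varepsilon<1$, all satisfy (GCC) and have supremum $1$. A constant independent of $\varepsilon$ would give uniform local energy decay for $b$ in the limit. That is impossible, because solutions can concentrate along the undamped ray for arbitrarily long times [R].

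## References

- **[AIK]** L. Aloui, S. Ibrahim, M. Khenissi, *Energy decay for linear dissipative wave equations in exterior domains*, J. Differential Equations 259 (2015); arXiv:1503.08373.
- **[AK]** L. Aloui, M. Khenissi, *Stabilisation pour l'équation des ondes dans un domaine extérieur*, Rev. Mat. Iberoamericana 18 (2002), 1–16.
- **[AKR]** L. Aloui, M. Khenissi, J. Royer, *Energy decay and asymptotic profile for a system of damped wave equations*, arXiv:2611.24378.
- **[BLR]** C. Bardos, G. Lebeau, J. Rauch, *Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary*, SIAM J. Control Optim. 30 (1992), 1024–1065.
- **[BM]** W. Borchers, T. Miyakawa, *Algebraic $L^2$ decay for Navier–Stokes flows in exterior domains*, Acta Math. 165 (1990), 189–227.
- **[BDL]** N. Burq, B. Dehman, J. Le Rousseau, *Measure and continuous vector field at a boundary I: propagation equation and wave observability*, preprint, 2024.
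- **[DS]** W. Dan, Y. Shibata, *On a local energy decay of solutions of a dissipative wave equation*, Funkcial. Ekvac. 38 (1995), 545–568.
- **[Da]** M. Daoulatli, *Energy decay rates for solutions of the wave equation with linear damping in exterior domain*, Evol. Equ. Control Theory 5 (2016); arXiv:1203.6780.
- **[H]** A. Haraux, *Une remarque sur la stabilisation de certains systèmes du deuxième ordre en temps*, Portugal. Math. 46 (1989), 245–258.
- **[IM]** R. Ikehata, T. Matsuyama, *$L^2$-behaviour of solutions to the linear heat and wave equations in exterior domains*, Sci. Math. Jpn. 55 (2002), 33–42.
- **[JR]** R. Joly, J. Royer, *Energy decay and diffusion phenomenon for the asymptotically periodic damped wave equation*, J. Math. Soc. Japan 70 (2018); arXiv:1703.05112.
- **[Le]** G. Lebeau, *Équation des ondes amorties*, in Algebraic and Geometric Methods in Mathematical Physics, Kluwer, 1996, 73–109.
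- **[Ma]** A. Matsumura, *On the asymptotic behavior of solutions of semi-linear wave equations*, Publ. RIMS 12 (1976), 169–189.
- **[Mo]** C. S. Morawetz, *The decay of solutions of the exterior initial-boundary value problem for the wave equation*, Comm. Pure Appl. Math. 14 (1961), 561–568.
- **[Nak]** M. Nakao, *Energy decay for the linear and semilinear wave equations in exterior domains with some localized dissipations*, Math. Z. 238 (2001), 781–797.
- **[Nas]** J. Nash, *Continuity of solutions of parabolic and elliptic equations*, Amer. J. Math. 80 (1958), 931–954.
- **[Ni]** H. Nishiyama, *Remarks on the asymptotic behavior of the solution to damped wave equations*, J. Differential Equations 261 (2016); arXiv:1505.01794.
- **[RTY]** P. Radu, G. Todorova, B. Yordanov, *Diffusion phenomenon in Hilbert spaces and applications*, J. Differential Equations 250 (2011), 4200–4218.
- **[R]** J. Ralston, *Solutions of the wave equation with localized energy*, Comm. Pure Appl. Math. 22 (1969), 807–823.
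- **[S]** M. E. Schonbek, *$L^2$ decay for weak solutions of the Navier–Stokes equations*, Arch. Rational Mech. Anal. 88 (1985), 209–222.
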